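# A short proof of the structure of blow-up loci of instantons

Claude

*Autonomous unpublished manuscript*

**Contents**

0.1. Introduction

**1. Preliminaries**
1.1. Yang-Mills connections and instantons
1.2. Limits of Yang-Mills connections

**2. Rectifiability of blow-up loci**
2.1. Quadratic expressions in the curvature
2.2. Tangent planes
2.3. Rectifiability

**3. Structure of blow-up loci**
3.1. Calibration and Chern forms
3.2. Integrality

**4. Boundaries of blow-up loci**
4.1. Closedness
4.2. A Chern form which is not closed
4.3. Final remarks

## 0.1. Introduction

On a four-manifold, a sequence of anti-self-dual connections can degenerate only at finitely many points, and each point absorbs an integer amount of second Chern class. In higher dimensions the points become sets of codimension four. Tian [Ti] discovered that these sets belong to the calibrated geometry of Harvey and Lawson [HL]. This link is central to the program of Donaldson and Thomas [DT].

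Let $M$ be a compact oriented Riemannian $n$-manifold, $E$ a unitary bundle over $M$, and $\Omega$ a closed $(n-4)$-form. Let $A_i$ be $\Omega$-anti-self-dual instantons on $E$. By the work of Uhlenbeck and Nakajima, a subsequence converges outside a closed set to an instanton $A$, and
$$|F_{A_i}|^2dV\rightharpoonup |F_A|^2dV+\nu .$$
The support $S$ of $\nu$ is the blow-up locus. The main theorem of [Ti], Theorem 4.2.3, makes four assertions.

1. *$S$ is $(n-4)$-rectifiable, $\nu=\Theta H^{n-4}\lfloor S$, and $\Omega$ restricts to a Riemannian volume form on almost every tangent plane of $S$.*
2. *$\Theta/8\pi^2$ is an integer almost everywhere.*
3. *$C_2(A_i)\to C_2(A)+T$ as currents, where $T$ is integration over $S$, oriented by $\Omega$, with multiplicity $\Theta/8\pi^2$.*
4. *$T$ has no boundary.*

We give a short proof of (1), (2) and (3) in their full generality (Theorems 2.3.1, 3.1.1 and 3.2.1). The rank of $E$ and the comass of $\Omega$ are unrestricted. Rectifiability is proved for arbitrary Yang-Mills connections of bounded energy, as in [Ti, Prop. 3.3.3].

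**We do not prove (4) in general, and in this respect we fall short of the theorem as stated.** We prove that *$T$ is closed for Hermitian-Yang-Mills connections, for $n\le5$, and whenever the nonremovable singular set of $A$ has zero $(n-5)$-dimensional measure* (Theorem 4.1.1).

In [Ti], assertion (4) is deduced from (3) and Proposition 2.3.1 of that paper, which says that the second Chern form of every admissible Yang-Mills connection is closed. *That proposition is false as stated* (Proposition 4.2.1), so the published proof of (4) has a gap. The example does not contradict (4) itself. We know neither a complete proof of (4) nor a counterexample.

The proof of (1)–(3) in [Ti] builds on Lin's work on harmonic maps [Li], and Chen and Wentworth [CW] follow the same route. Tangent measures are shown to be cones, and then planes. Rectifiability comes from the Besicovitch-Federer projection theorem and a lemma of Allard, or else from Preiss's theorem. A covering argument and a second rescaling produce a four-dimensional bubble, which gives the calibration. A rectifiability theorem for currents then identifies the limit of the Chern forms.

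We use none of these steps. We take the weak limit of the tensors $F_{A_i}\otimes F_{A_i}$ and write it as $f\otimes f$ times the limiting energy measure. Energy, stress-energy, the instanton equation and the Chern form are all expressed by quadratic forms in the curvature, so this one limit computes them all. Conservation of stress-energy forces $f$ to live on a four-plane, and the instanton equation makes it anti-self-dual there. Thus $f$ does the work of the bubble.

Several ingredients are borrowed. Finding a tangent plane from a divergence-free tensor and a trace inequality is an argument of Ambrosio and Soner [AS], whose criterion was applied in gauge theory by Pigati and Stern [PS]. We prove the case we need directly, without that criterion or Allard's rectifiability theorem. Tensor-valued defect measures are familiar from DiPerna and Majda [DM]. Integrality by transgression on normal slices is the method indicated in [Ti, §4.2]. The example of Section 4.2 is a compact form of a well-known radial connection; see Petrache and Rivière [PR], who also record that (4) is equivalent to the closedness of $\operatorname{tr}(F_A\wedge F_A)$. Our contribution is to keep the whole tensor $f\otimes f$, which reduces the calibration and the Chern form identity to linear algebra.

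Chapter 1 states the analytic results we quote, all of which predate [Ti]. Chapter 2 proves rectifiability, and Chapter 3 completes the proof of (1)–(3). Chapter 4 concerns (4).

## 1. Preliminaries

### 1.1. Yang-Mills connections and instantons

Let $M$ be an oriented Riemannian manifold without boundary, of dimension $n\ge4$. Put $k=n-4$, and let $b_k$ be the volume of the unit ball of $\mathbb R^k$. Let $E$ be a unitary bundle of rank $\ell$. We use the inner product $-\operatorname{tr}(XY)$ on $\mathfrak u(\ell)$ and the norm $|F|^2=\sum_{a<b}|F(e_a,e_b)|^2$, where $e_a$ is an orthonormal frame. An instanton of charge one on $S^4$ then has energy $8\pi^2$. Chapter 2 applies without change to any compact structure group.

For a $2$-form $F$ with values in a Euclidean space, define a symmetric endomorphism $\sigma_F$ by
$$\langle\sigma_Fu,v\rangle=|F|^2\langle u,v\rangle-2\langle\iota_uF,\iota_vF\rangle. \tag{1.1.1}$$
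Since $\sum_a|\iota_{e_a}F|^2=2|F|^2$, we have
$$\sigma_F\le|F|^2\,\mathrm{Id},\qquad \operatorname{tr}\sigma_F=k|F|^2. \tag{1.1.2}$$
If $F$ is the curvature of a smooth Yang-Mills connection, then for every compactly supported vector field $X$,
$$\int_M\langle\sigma_F,\nabla X\rangle\,dV=0. \tag{1.1.3}$$
This is the first variation formula [Pr], obtained by pairing $d_A^*F=0$ with $\iota_XF$.

Let $\Omega$ be a smooth closed $k$-form, and let $F^0$ denote the trace-free part of $F$. A connection is an *$\Omega$-anti-self-dual instanton* if $\operatorname{tr}F$ is closed and coclosed, and
$$\Omega\wedge F^0=-*F^0. \tag{1.1.4}$$
By the Bianchi identity, it is Yang-Mills. If $M$ is compact, its energy depends only on $M$, $E$ and $\Omega$. Indeed, $\operatorname{tr}F$ is the harmonic form in a fixed class, and $|F^0|^2dV=\Omega\wedge\operatorname{tr}(F^0\wedge F^0)$ has a topological integral.

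The second Chern form is
$$C_2(A)=\frac1{8\pi^2}\big(\operatorname{tr}(F_A\wedge F_A)-\operatorname{tr}F_A\wedge\operatorname{tr}F_A\big).$$

### 1.2. Limits of Yang-Mills connections

We quote three facts about smooth Yang-Mills connections. In the first two, $x$ ranges over a compact set and $r\le r_0$. The positive constants $r_0,a,\varepsilon,C$ do not depend on the connection.

**(M)** (Price [Pr]) The function $e^{ar}r^{-k}\int_{B_r(x)}|F|^2dV$ is nondecreasing in $r$.

**(E)** (Uhlenbeck, Nakajima [Na]) If $r^{-k}\int_{B_r(x)}|F|^2dV\le\varepsilon$, then
$$\sup_{B_{r/4}(x)}|F|^2\le Cr^{-n}\int_{B_r(x)}|F|^2dV.$$

**(U)** (Uhlenbeck [Uh]; see also [Na], [Wa]) If the curvatures of a sequence are locally uniformly bounded on an open set, then a subsequence converges to a Yang-Mills connection there. The convergence is smooth on compact subsets, after bundle isomorphisms.

From now on, $A_i$ is a sequence of smooth Yang-Mills connections with uniformly bounded energy, and $F_i=F_{A_i}$. We pass to subsequences freely. Assume that $|F_i|^2dV\rightharpoonup\mu$.

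The monotonicity (M) passes to $\mu$. Hence the density
$$\Theta(x)=\lim_{r\to0}\frac{\mu(B_r(x))}{b_kr^k}$$
exists everywhere. Put $\Sigma=\{\Theta>0\}$.

If $b_k\Theta(x)<\varepsilon$, then (E) bounds $|F_i|$ near $x$ uniformly in $i$, so $\Theta=0$ near $x$. Thus $\Sigma$ is closed and $b_k\Theta\ge\varepsilon$ on $\Sigma$. By (M), with locally uniform positive constants,
$$c\,r^k\le\mu(B_r(x))\le C\,r^k\qquad(x\in\Sigma,\ r\le r_0). \tag{1.2.1}$$
By the elementary comparison of densities [Si, Th. 3.2], the measures $\nu=\mu\lfloor\Sigma$ and $H^k\lfloor\Sigma$ are locally comparable. In particular $\Sigma$ has locally finite $H^k$-measure and zero volume, and "almost everywhere on $\Sigma$" has the same meaning for both measures.

By (U), we may assume that $A_i$ converges on $M\setminus\Sigma$ to a Yang-Mills connection $A$. Therefore
$$\mu=|F_A|^2dV+\nu.$$
The blow-up locus is $S=\operatorname{supp}\nu$. It lies in $\Sigma$ and $H^k(\Sigma\setminus S)=0$, so we work with $\Sigma$.

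## 2. Rectifiability of blow-up loci

### 2.1. Quadratic expressions in the curvature

Write $F=\sum_cF^ct_c$, where the $t_c$ form an orthonormal basis of the Lie algebra and the $F^c$ are real $2$-forms. The tensor
$$Q(F)=\sum_cF^c\otimes F^c$$
is gauge invariant and positive semidefinite, and its trace is $|F|^2$. For a quadratic form $q$ on real $2$-forms, put $q(F)=\sum_cq(F^c)$. This is a linear function of $Q(F)$.

After passing to a subsequence,
$$Q(F_i)\,dV\rightharpoonup Q\,\mu,$$
where $Q(x)$ is positive semidefinite of trace one for $\mu$-almost every $x$. Diagonalizing, write $Q(x)=\sum_cf^c(x)\otimes f^c(x)$. We regard $f=(f^c)$ as a vector-valued $2$-form with $|f|=1$. Only quadratic expressions in $f$ will be integrated. These depend on $Q$ alone, so the choice of the $f^c$ does not matter.

Off $\Sigma$ the convergence is smooth. Hence, for every continuous compactly supported field $q$ of quadratic forms,
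$$\lim_{i\to\infty}\int_Mq(F_i)\,dV=\int_Mq(f)\,d\mu=\int_Mq(F_A)\,dV+\int_\Sigma q(f)\,d\nu. \tag{2.1.1}$$
In particular, (1.1.3) gives
$$\int_M\langle\sigma_f,\nabla X\rangle\,d\mu=0. \tag{2.1.2}$$

Call $x\in\Sigma$ *good* if $Q(x)$ is positive semidefinite of trace one and, in local coordinates,
$$\lim_{r\to0}r^{-k}\int_{B_r(x)}|Q-Q(x)|\,d\mu=0. \tag{2.1.3}$$
By (1.2.1) and the differentiation theorem for Radon measures, almost every point of $\Sigma$ is good.

### 2.2. Tangent planes

Fix a good point $x$. Use normal coordinates to identify a neighborhood of $x$ with a ball in $T_xM$, and put $\mu_r(U)=r^{-k}\mu(rU)$.

**Proposition 2.2.1.** *The endomorphism $\sigma=\sigma_{f(x)}$ is the orthogonal projection onto a $k$-plane $V=V_x$. Moreover, $\iota_vf(x)=0$ for all $v\in V$, and*
$$\mu_r\rightharpoonup\Theta(x)H^k\lfloor V\qquad\text{as } r\to0.$$

*Proof.* Let $V$ be the image of $\sigma$, and let $d=\dim V$. By (1.1.2), the eigenvalues of $\sigma$ are at most $1$ and have sum $k$. Hence $d\ge k$, and if $d=k$ then $\sigma$ is the orthogonal projection onto $V$.

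By (1.2.1), every sequence $r\to0$ has a subsequence along which $\mu_r$ converges to some $\eta$. By the definition of $\Theta$,
$$\eta(B_R)=\Theta(x)b_kR^k\qquad\text{for all }R>0. \tag{2.2.1}$$

Take $\phi\in C_c^\infty(T_xM)$ and $v\in T_xM$, and put $X(y)=r^{1-k}\phi(y/r)v$. Then
$$\nabla X=r^{-k}\big(d\phi(y/r)\otimes v+O(r)\big),$$
with support in a ball of radius $O(r)$. Insert $X$ into (2.1.2). By (2.1.3), replacing $\sigma_f$ by the constant $\sigma$ causes an error $o(1)$. In the limit,
$$\int d\phi(\sigma v)\,d\eta=0.$$

So $\eta$ is invariant under translations by $V$. Thus $\eta=(H^d\lfloor V)\times\eta'$ for a Radon measure $\eta'$ on $V^\perp$, and (2.2.1) becomes
$$\Theta(x)b_kR^{k-d}=b_d\int_{|w|<R}\Big(1-\frac{|w|^2}{R^2}\Big)^{d/2}d\eta'(w).$$
The right side is nondecreasing in $R$, and $\Theta(x)>0$. This forces $d\le k$. Hence $d=k$ and $\sigma$ is the projection onto $V$.

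Letting $R\to0$ gives $\eta'(\{0\})=\Theta(x)$, and letting $R\to\infty$ gives $\eta'(V^\perp)=\Theta(x)$. Therefore $\eta=\Theta(x)H^k\lfloor V$. This limit does not depend on the subsequence, so the whole family converges.

Finally, for $v\in V$, (1.1.1) gives $2|\iota_vf(x)|^2=|v|^2-\langle\sigma v,v\rangle=0$. ∎

### 2.3. Rectifiability

**Theorem 2.3.1.** *For any sequence of smooth Yang-Mills connections with bounded energy, the set $\Sigma$ is countably $k$-rectifiable. Its tangent plane at almost every $x$ is $V_x$, and $\nu=\Theta H^k\lfloor\Sigma$.*

*Proof.* We first show that at a good point $x$, in coordinates,
$$\operatorname{dist}(y-x,V_x)=o(|y-x|)\qquad\text{as }y\to x,\ y\in\Sigma. \tag{2.3.1}$$
This statement does not depend on the chart, so we use normal coordinates at $x$. Suppose that $y_j\in\Sigma$, $r_j=|y_j|\to0$ and $y_j/r_j\to y$. Apply the lower bound in (1.2.1) at $y_j$ with radius $\delta r_j$. It shows that $\lim\mu_{r_j}$ gives positive mass to $\overline B_{2\delta}(y)$, for every $\delta>0$. By Proposition 2.2.1, $y\in V_x$. This proves (2.3.1).

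Now fix a chart and a countable dense set of $k$-planes $W$ in $\mathbb R^n$. Let $\pi_W$ denote orthogonal projection. For each $W$ and each positive integer $m$, let $\Sigma_{W,m}$ be the set of $x\in\Sigma$ such that
$$|\pi_{W^\perp}(y-x)|\le|\pi_W(y-x)|\qquad\text{whenever } y\in\Sigma,\ |y-x|<1/m.$$
By (2.3.1), these countably many sets cover the good points. A subset of $\Sigma_{W,m}$ of diameter less than $1/m$ is the graph of a $1$-Lipschitz map defined on a subset of $W$. Hence $\Sigma$ is rectifiable, and (2.3.1) identifies its tangent planes.

Write $\nu=hH^k\lfloor\Sigma$. A rectifiable set of locally finite measure has density one almost everywhere [Fe, 3.2.19]. So by differentiation of measures, for almost every $x\in\Sigma$,
$$\frac{\nu(B_r(x))}{b_kr^k}\to h(x),\qquad\frac{\nu(B_r(x))}{\mu(B_r(x))}\to1.$$
Therefore $h=\Theta$. ∎

*Remark 1.* Since $\sigma_f$ is the tangential projection on $\Sigma$, equation (2.1.2) now reads
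$$\int_M\langle\sigma_{F_A},\nabla X\rangle\,dV+\int_\Sigma\operatorname{div}_\Sigma X\;\Theta\,dH^k=0.$$
This is the blow-up formula of [Ti, Th. 4.5.1].

## 3. Structure of blow-up loci

In this chapter the $A_i$ are $\Omega$-anti-self-dual instantons with bounded energy. The bound is automatic when $M$ is compact.

The forms $\operatorname{tr}F_i$ are harmonic and bounded in $L^2$, so we may assume that they converge smoothly on compact subsets of all of $M$. The limit $A$ is an $\Omega$-anti-self-dual instanton on $M\setminus\Sigma$. It has finite energy, so $C_2(A)$ is an integrable form on $M$.

### 3.1. Calibration and Chern forms

**Theorem 3.1.1.** *For almost every $x\in\Sigma$, there is a unit $k$-vector $\xi(x)$ orienting $V_x$ with $\Omega(\xi(x))=1$. Define*
$$T(\varphi)=\frac1{8\pi^2}\int_\Sigma\varphi(\xi)\,\Theta\,dH^k.$$
*Then for every continuous compactly supported $k$-form $\varphi$,*
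$$\lim_{i\to\infty}\int_M\varphi\wedge C_2(A_i)=\int_M\varphi\wedge C_2(A)+T(\varphi). \tag{3.1.1}$$

*Proof.* For a $2$-form $\alpha$, put $L\alpha=*\alpha+\Omega\wedge\alpha$. By (1.1.4),
$$LF_i=\ell^{-1}L(\operatorname{tr}F_i)\,\mathrm{Id},$$
which is locally uniformly bounded. So the limit of the measures $|LF_i|^2dV$ gives no mass to $\Sigma$. By (2.1.1), $Lf=0$ almost everywhere on $\Sigma$.

Fix a good point where $Lf=0$. Choose an orientation of $V=V_x$, with unit $k$-vector $\xi$ and volume form $dV_V$. Orient the four-plane $N=V^\perp$ so that $dV=dV_V\wedge dV_N$. By Proposition 2.2.1, each $f^c$ is a $2$-form on $N$. Hence $*f^c=dV_V\wedge*_Nf^c$, and the component of $Lf^c=0$ containing the factor $dV_V$ is
$$*_Nf^c+\Omega(\xi)f^c=0.$$
Since $f\ne0$ and $*_N$ is an isometry, $|\Omega(\xi)|=1$. Choose the orientation of $V$ for which $\Omega(\xi)=1$. Then every $f^c$ is anti-self-dual on $N$, so
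$$-\sum_cf^c\wedge f^c=|f|^2dV_N=dV_N. \tag{3.1.2}$$

Now define $q$ by $q(\alpha)\,dV=-\varphi\wedge\alpha\wedge\alpha$. Then $q(F_i)\,dV=\varphi\wedge\operatorname{tr}(F_i\wedge F_i)$, while $q(f)=\varphi(\xi)$ on $\Sigma$ by (3.1.2). The terms $\operatorname{tr}F_i\wedge\operatorname{tr}F_i$ converge locally uniformly. So (3.1.1) follows from (2.1.1) and Theorem 2.3.1. ∎

### 3.2. Integrality

**Theorem 3.2.1.** *For almost every $x\in\Sigma$, the number $\Theta(x)/8\pi^2$ is a positive integer.*

We need a standard lemma, and include its proof.

**Lemma 3.2.2.** *Let $D\subset\mathbb R^4$ be the closed unit ball. If the curvature of a smooth unitary connection over $D$ satisfies $|F|\le\delta$ on $\partial D$, with $\delta$ small, then $\frac1{8\pi^2}\int_D\operatorname{tr}(F\wedge F)$ is within $O(\delta^2)$ of an integer.*

*Proof.* Cover $\partial D$ by two fixed polar caps which overlap in an equatorial band. Parallel transport along meridians trivializes the bundle over each cap, with connection form $O(\delta)$. The transition function $u$ therefore has $du=O(\delta)$.

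After a constant change of one frame, $u=\exp\zeta$ with $\zeta$ and $d\zeta$ both $O(\delta)$. Cutting off $\zeta$ across the band gives a trivialization over all of $\partial D$ with connection form $\beta=O(\delta)$. Also $d\beta=F-\beta\wedge\beta=O(\delta)$. The Chern-Simons formula
$$\int_D\operatorname{tr}(F\wedge F)\equiv\int_{\partial D}\operatorname{tr}\Big(\beta\wedge d\beta+\tfrac23\beta\wedge\beta\wedge\beta\Big)\pmod{8\pi^2\mathbb Z}$$
now proves the lemma. ∎

*Proof of Theorem 3.2.1.* Fix a good point $x$ where (3.1.2) holds, and write $T_xM=V\times N$. By (2.1.3) and Proposition 2.2.1, the rescalings of $Q\mu$ at $x$ converge to $Q(x)\Theta(x)H^k\lfloor V$.

By a diagonal argument, we can therefore choose $r_j\to0$ and $i_j\to\infty$ such that the curvatures $\tilde F_j$ of the pull-backs of $A_{i_j}$ under $y\mapsto\exp_x(r_jy)$ satisfy
$$Q(\tilde F_j)\,dy\rightharpoonup Q(x)\,\Theta(x)H^k\lfloor V. \tag{3.2.1}$$
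The limit has no mass off $V$, and (E) is scale invariant. Hence $\tilde F_j\to0$ uniformly on compact sets disjoint from $V$.

Let $P\subset V$ and $D\subset N$ be the closed unit balls. For $z\in P$, put
$$m_j(z)=\frac1{8\pi^2}\int_{\{z\}\times D}\operatorname{tr}(\tilde F_j\wedge\tilde F_j).$$
Since $P\times\partial D$ is disjoint from $V$, Lemma 3.2.2 shows that $\operatorname{dist}(m_j,\mathbb Z)\to0$ uniformly on $P$. Each $m_j$ is continuous and $P$ is connected. So there are integers $n_j$ with $\sup_P|m_j-n_j|\to0$.

On the other hand, $\partial(P\times D)$ is a null set for $H^k\lfloor V$. Thus (3.2.1) and (3.1.2) give
$$\int_Pm_j(z)\,dz=\frac1{8\pi^2}\int_{P\times D}dV_V\wedge\operatorname{tr}(\tilde F_j\wedge\tilde F_j)\longrightarrow\frac{\Theta(x)}{8\pi^2}\,b_k.$$
Hence $\Theta(x)/8\pi^2=\lim n_j$ is an integer. It is positive because $x\in\Sigma$. ∎

Assertions (1), (2) and (3) are now proved. If $\Omega$ has comass one, they say in particular that $T$ is an integer rectifiable current calibrated by $\Omega$.

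## 4. Boundaries of blow-up loci

### 4.1. Closedness

We keep the assumptions of Chapter 3. Call a point *removable* if, on some neighborhood of it, $A$ is isomorphic off $\Sigma$ to a connection which is smooth on the whole neighborhood. The nonremovable points form a closed set $Z\subset\Sigma$.

**Theorem 4.1.1.** *The current $T$ is closed if and only if $C_2(A)$ is closed as a current. Both are closed in each of the following cases:*

(a) *$H^{n-5}(Z)=0$;*

(b) *$M$ is Kähler of complex dimension $m$, $\Omega=\omega^{m-2}/(m-2)!$, and the $A_i$ are Hermitian-Yang-Mills;*

(c) *$n\le5$.*

*Proof.* For $n=4$ there is nothing to prove, so let $n\ge5$. The forms $C_2(A_i)$ are closed. By (3.1.1), for every smooth compactly supported $(k-1)$-form $\psi$,
$$T(d\psi)=-\int_Md\psi\wedge C_2(A). \tag{4.1.1}$$
This proves the first statement.

(a) Near a removable point, $C_2(A)$ agrees almost everywhere with a smooth closed form. By (4.1.1) and a partition of unity, $T(d\psi)=0$ whenever $\operatorname{supp}\psi$ misses $Z$.

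For general $\psi$ and small $\delta>0$, cover $Z\cap\operatorname{supp}\psi$ by finitely many balls $B_{r_j}(x_j)$ with $x_j\in Z$, $r_j<\delta$ and $\sum r_j^{k-1}<\delta$. Choose smooth functions $0\le\chi_j\le1$ which vanish on $B_{r_j}(x_j)$, equal $1$ outside $B_{2r_j}(x_j)$, and satisfy $|d\chi_j|\le2/r_j$. Put $\chi=\prod\chi_j$. Then $T(d(\chi\psi))=0$, so (1.2.1) gives
$$|T(d\psi)|=\big|T\big(d((1-\chi)\psi)\big)\big|\le C\sum_jr_j^{-1}\mu(B_{2r_j}(x_j))\le C\delta.$$
Let $\delta\to0$.

(b) Here we quote Bando and Siu [BS, Th. 2], as is done in [CW, §7]. Their theorem concerns a Hermitian-Yang-Mills holomorphic bundle with locally square-integrable curvature, defined on a Kähler manifold outside a closed set of locally finite $H^{2m-4}$-measure. It states that the bundle extends to a reflexive sheaf, and that the metric extends smoothly wherever this sheaf is locally free.

A reflexive sheaf is locally free outside an analytic set of complex codimension at least three. So $Z$ has Hausdorff dimension at most $n-6$, and (a) applies.

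(c) Let $n=5$, and let $w$ be the vector field dual to the $1$-form $\Omega$. Suppose that a real $2$-form $\alpha\neq0$ satisfies $\Omega\wedge\alpha=-*\alpha$ at some point. Then $\iota_w\alpha=0$, and taking norms gives $|\Omega|=1$ there. Thus $\alpha$ is an anti-self-dual form on $w^\perp$.

Applied to the components of $f$, this shows that $\xi=w$ almost everywhere on $\Sigma$. Applied to the components of $F_i^0$, it shows that for every $u\in C_c^\infty(M)$,
$$\int_Mdu(w)\,|F_i^0|^2dV=\int_Mdu\wedge\operatorname{tr}(F_i^0\wedge F_i^0)=0.$$
So the limit measure $|F_A^0|^2dV+\nu$ is invariant under the local flow of $w$. A smooth flow preserves the decomposition of a measure into absolutely continuous and singular parts. Hence $\nu$ is invariant, and
$$8\pi^2\,T(du)=\int du(w)\,d\nu=0. \qquad ∎$$

*Remark 2.* In case (b), Wirtinger's inequality shows that the tangent planes of $T$ are complex and positively oriented. By King's theorem [Ki], a closed integer rectifiable current with this property is an effective holomorphic cycle. This gives all of [Ti, Th. 4.3.3].

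### 4.2. A Chern form which is not closed

In [Ti, §2.3], a connection is called an *admissible Yang-Mills connection* if it is smooth and Yang-Mills outside a closed set of locally finite $H^{n-4}$-measure and has finite energy. Proposition 2.3.1 of that paper asserts that $\operatorname{tr}(F\wedge F)$ is then closed on $M$.

**Proposition 4.2.1.** *The trivial $SU(2)$-bundle over the round sphere $S^5$ carries an admissible Yang-Mills connection $A$ for which $\operatorname{tr}(F_A\wedge F_A)$ is not closed as a current.*

*Proof.* Away from the poles $p_0$ and $p_\pi$, write the metric as $dt^2+\sin^2t\,g_{S^4}$ with $0<t<\pi$. Let $A$ be the pull-back of an anti-self-dual connection $A_0$ on $S^4$ with second Chern number one.

In dimension four, the Hodge operator on $2$-forms is conformally invariant. Hence $*F_A=-dt\wedge F_A$, and $A$ is Yang-Mills by the Bianchi identity. Each slice $\{t\}\times S^4$ has energy $8\pi^2$, so the total energy is $8\pi^3$.

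Let $\Gamma$ be a meridian joining the poles, endpoints included. It is closed and has finite length. Its complement is contractible, so the bundle is trivial there. Thus $A$ is an admissible connection on the trivial bundle, with singular set $\Gamma$. However, for every smooth function $u$,
$$\int_{S^5}du\wedge C_2(A)=\int_0^\pi\frac d{dt}\Big(\int_{S^4}u(t,\cdot)\,C_2(A_0)\Big)dt=u(p_\pi)-u(p_0). \qquad ∎$$

The argument in [Ti] patches local Chern-Simons forms into a primitive of $\operatorname{tr}(F\wedge F)$ outside a thin tube around the singular set, and bounds this primitive by the local energy. In the example, Stokes' theorem forces every primitive to have integral close to $\pm8\pi^2$ over small three-spheres linking $\Gamma$, even where $F_A$ is bounded. So no such bound can hold.

The example satisfies (1.1.4) with $\Omega=dt$, but this form is discontinuous at the poles. It is therefore not a counterexample to assertion (4).

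### 4.3. Final remarks

By Theorem 4.1.1, the part of [Ti, Th. 4.2.3] left unproved here is exactly the closedness of $C_2(A)$, for $n\ge6$, outside cases (a) and (b). This includes general limits of $G_2$- and $\mathrm{Spin}(7)$-instantons. Proposition 4.2.1 shows that admissibility alone cannot give it.

Tian conjectures that the essential singular set of an instanton has codimension at least six [Ti, §5.3]. Such a bound for $Z$ would give (4) through case (a).

We end with a heuristic comment, on which nothing above depends. To prove (4), one must exclude a limit in which a family of bubbles has size zero over half of a calibrated submanifold and positive size over the other half. This looks like a unique continuation problem for the size of the bubbles, and we see no way to settle it by weak convergence alone.
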